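# Noether's Problem and Flabby Classes over the Complex Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite group $G$, let $\mathbb C(G)$ be the invariant field of the regular representation. The lattice method for Noether's problem shows that $\mathbb C(A\rtimes\Gamma)$ and $\mathbb C(\Gamma)$ are stably isomorphic when a certain flabby class vanishes. We prove a converse over $\mathbb C$. For each prime $p$ there is a $p$-group $H$ such that, for every finite group $\pi$ and $\Gamma=H\wr\pi$, the flabby class modulo $p$ obstructs every stable isomorphism over $\mathbb C$. We obtain infinitely many solvable groups whose invariant fields are pairwise not stably isomorphic, although they become isomorphic after adjoining countably many variables. The proof uses $p$-adic geometry and needs no resolution of singularities outside characteristic zero.

## 1. Introduction

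Let $G$ be a finite group and let $\mathbb C(G)$ be the fixed field of $G$ in $\mathbb C(x_g:g\in G)$. Noether's problem asks whether $\mathbb C(G)$ is rational. More generally, one asks when two such fields are *stably isomorphic*, that is, isomorphic over $\mathbb C$ after adjoining finitely many variables to each. We denote this relation by $\approx$.

**Definition 1.1.** For a prime $p$ and a divisor $n$ of $p-1$, let $G_{p,n}\simeq C_p\rtimes C_n$ be the group of maps $x\mapsto ax+b$ of $\mathbb F_p$ with $a^n=1$.

**Theorem 1.2** (Kang and Zhou [KZ]). *If $\pm p$ is a norm from $\mathbb Z[\zeta_n]$, then $\mathbb C(G_{p,n})$ is rational.*

This rests on the method of Swan, Voskresenskii, Endo–Miyata and Lenstra. For an abelian group $A$, the field $\mathbb C(A\rtimes\Gamma)$ is stably the function field of a torus over $\mathbb C(\Gamma)$. The torus is stably rational if and only if the flabby class $[M]^{fl}$ of its character lattice vanishes.

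For abelian groups over $\mathbb Q$, the method also gives necessary conditions [Sw, Le], because the torus is defined over the ground field. Over $\mathbb C$ an isomorphism need not respect the subfield $\mathbb C(\Gamma)$, so that argument fails.

The difficulty is greatest when $[M]^{fl}$ is invertible. Then unramified cohomology, the source of Saltman's counterexamples [Sa2], cannot separate the two fields, and neither can zero-cycles or $R$-equivalence. Gong, Liang and Xu [GLX] recently detected an invertible class on a complex variety using the motivic volume of [NS]. Their argument needs a varying family, whereas $\mathbb C(G)$ has no moduli.

We show that invertible flabby classes nevertheless distinguish the fields $\mathbb C(G)$. To our knowledge, no example of this was known. For modules, write $N\sim N'$ if they become isomorphic after adding permutation modules of finite rank.

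**Theorem 1.3.** *For every prime $p$ there is a $p$-group $H$ of class two with the following property. Let $\pi$ be any finite group and $\Gamma=H\wr\pi$. For a $\pi$-lattice $M$, put $\mathbb C(\Gamma,M)=\mathbb C(M\oplus\mathbb Z\Gamma)^\Gamma$, and let $\Lambda$ be a flabby lattice representing $[M]^{fl}$.*

1. *If $\mathbb C(\Gamma,M)\approx\mathbb C(\Gamma)$, then $\Lambda/p\Lambda\sim0$.*
2. *More generally, suppose $\mathbb C(\Gamma,M)\approx\mathbb C(\Gamma,M'^{\oplus l})$, where $l\ge0$ and $[M']^{fl}$ is invertible. Then $\Lambda/p\Lambda\sim N^{\oplus l}$ for some finite $\mathbb F_p\pi$-module $N$.*

For $\pi=G_{p,n}$, the sufficient condition of the lattice method becomes necessary up to torsion.

**Theorem 1.4.** *Let $\pi=G_{p,n}$ and $\Gamma=H\wr\pi$. Let $A$ be a finite $\pi$-module with dual $\widehat A$, and let $M$ be the kernel of a surjection $(\mathbb Z\pi)^a\to\widehat A$. The following are equivalent.*

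1. *The fields $\mathbb C(A^l\rtimes\Gamma)$, $l\ge0$, lie in finitely many stable isomorphism classes over $\mathbb C$.*
2. *Characters of equal order have equal multiplicities in the virtual $\mathbb F_pC_n$-module $[\widehat H^0(C_p,\widehat A)]-[\widehat H^{-1}(C_p,\widehat A)]$.*
3. *The class $[M]^{fl}$ has finite order.*

**Theorem 1.5.** *Suppose $n\ge3$, and let $\widehat A\simeq\mathbb F_p^2$ be the $G_{p,n}$-module of affine functions on $\mathbb F_p$. Put*
$$G_l=A^l\rtimes(H\wr G_{p,n}),\qquad l\ge0.$$
*No two of the fields $\mathbb C(G_l)$ are stably isomorphic. The fields $\mathbb C(G_l)(z_1,z_2,\dots)$ are all isomorphic over $\mathbb C$.*

We do not decide whether Theorem 1.2 itself has a converse. Ideal classes are invisible modulo $p$, and our field $\mathbb C(\Gamma)$ is not retract rational.

The proof has two parts. In Section 3 we find a field $K\approx\mathbb C(\Gamma)$ whose reduction modulo $p$ is not separably uniruled. This uses Kollár's idea of differential forms on inseparable covers [Ko], with a degree count of Mason–Stothers type. For other work on reducing Noether's problem modulo $p$, see [AV].

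A stable isomorphism then respects $K$ approximately, on a compact subset of a Berkovich space. In Section 4 we recover the Picard group modulo $p$ from this subset. The construction is modeled on mod $2$ intersection theory on real loci, and is related in spirit to Vishik's isotropic Chow groups [Vi].

**Standing notations.** Fix an isomorphism $\mathbb C\simeq\mathbb C_p$. Its valuation ring is $\mathcal O$, and its residue field is $\mathbb F=\overline{\mathbb F}_p$. Valuations have rank one. Analytic spaces are those of Berkovich [Ber], and $\mathcal H(x)$ is the completed residue field at $x$. The wreath product $H\wr\pi$ is $H^\pi\rtimes\pi$.

## 2. Preliminaries

Every $\pi$-lattice $M$ has a resolution $0\to M\to Q\to\Lambda\to0$, where $Q$ is a permutation lattice and $\widehat H^{-1}(\pi',\Lambda)=0$ for all subgroups $\pi'$. The class of $\Lambda$ under $\sim$ is $[M]^{fl}$. It is *invertible* if $\Lambda$ is a direct summand of a permutation lattice.

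**Theorem 2.1** ([CTS, CTHS, EM, Sa1]). *Let $\widetilde K/K$ be Galois with group $\pi$, in characteristic zero, and let $T$ be the torus with function field $\widetilde K(M)^\pi$.*

1. *$T$ has a smooth projective toric compactification $F$, and $\operatorname{Pic}F_{\widetilde K}$ represents $[M]^{fl}$.*
2. *$T$ is stably rational if and only if $[M]^{fl}=0$. It is retract rational if and only if $[M]^{fl}$ is invertible.*
3. *If the Sylow subgroups of $\pi$ are cyclic, every flabby class is invertible.*

We also use the No-Name Lemma: if a finite group acts faithfully on a field $L$ and linearly on variables $z_i$, then the fixed field of $L(z_1,\dots,z_m)$ is rational over that of $L$.

**Theorem 2.2** ([AM, CTP]). *Let $F$ be smooth, projective and retract rational over a field of characteristic zero. Over every extension field, any two rational points of $F$ are $R$-equivalent. Moreover, the Chow motive of $F$ has the form $\mathbf 1\oplus(\mathbb L\otimes\mathfrak m)$, with $\mathfrak m$ effective.*

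The last assertion restates the integral decomposition of the diagonal.

**Lemma 2.3.** *Let $L$ be a valued field with residue field $\kappa$, and let $\mathcal Y$ be projective over its valuation ring. Then $R$-equivalent points of $\mathcal Y(L)$ have $R$-equivalent reductions in $\mathcal Y(\kappa)$.*

*Proof.* This is well known. We may make the value group divisible without changing $\kappa$. Write a morphism $\mathbb P^1_L\to\mathcal Y\subset\mathbb P^m$ as $\sum a_iz^i$, with vectors $a_i$. Normalize and reduce $\sum a_i\lambda^iz^i$. The resulting curve joins the reductions of $[a_i]$ and $[a_{i'}]$, where $i,i'$ are the first and last indices maximizing $\|a_i\||\lambda|^i$. Let $|\lambda|$ run through the breaks of the Newton polygon. ∎

## 3. Some rigid fields

**Definition 3.1.** Let $K/\mathbb C$ be a finitely generated valued extension of transcendence degree $d$. Assume its residue field $k$ is finitely generated of transcendence degree $d$ over $\mathbb F$. We call $K$ *rigid* if the following holds for every field $\kappa\supset\mathbb F$:

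> An $\mathbb F$-homomorphism $k\to\kappa[z]_{(z)}$ has image in $\kappa$ whenever the extension $k\to\kappa$ obtained at $z=0$ is separable.

**Theorem 3.2.** *There is a $p$-group $H$ of class two such that, for every finite $\pi$, the group $\Gamma=H\wr\pi$ has the following property. There are a rigid field $K$ and a Galois extension $\widetilde K/K$ with group $\pi$ such that*

1. *the residue extension is also Galois with group $\pi$;*
2. *$\mathbb C(\Gamma,M)\approx\widetilde K(M)^\pi$ for every $\pi$-lattice $M$.*

*Proof.* **Step 1. A linear code.** Put $w=4(p+1)$, and choose $b>4$ with $p^b>p^{b-1}+(4bp)^{2w}$. Let $J_0=J_0'\sqcup J_0''$, where both parts have $b$ elements.

Choose vectors $e_j,f_j\in\mathbb F_p^b$ for $j\in J_0$, so that any $2w$ of them are independent and the $f_j$ indexed by either part form a basis. They can be chosen successively. At each stage we must avoid one proper subspace and at most $(4bp)^{2w}$ further vectors. Set
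$$U_0=\Big\{(\beta_j,\alpha_j)_{j\in J_0}:\ \sum_j(\beta_je_j+\alpha_jf_j)=0\Big\}.$$

Put $J=J_0\times\pi=J'\sqcup J''$ and $U=U_0^\pi\subset(\mathbb F_p^2)^J$. Then:

- (a) A nonzero element of $U$ has at least $w$ nonzero pairs $(\beta_j,\alpha_j)$.
- (b) The functions $\beta_j$ for $j\in J$, together with $\alpha_j$ for $j\in J'$, are independent on $U$. The same holds for $J''$.

**Step 2. The group.** Let $\zeta=\zeta_p$. Let $E\subset GL_p(\mathbb C)$ be the Heisenberg group generated by $v_s\mapsto\zeta^sv_s$ and $v_s\mapsto v_{s+1}$, for $s\in\mathbb F_p$. Define $x_0,\dots,x_{p-1}$ by $v_{s+1}/v_s=\sum_i\zeta^{si}x_i$. They satisfy the single relation
$$\Delta(x):=\prod_s\Big(\sum_i\zeta^{si}x_i\Big)=1.$$
The quotient $E/\mu_p=\mathbb F_p^2$ acts by $x_i\mapsto\zeta^{\beta+\alpha i}x_i$. Also $\mathbb C(v)^{\mu_p}=\mathbb C(x)(q)$, where $q=\sum v_s^p$ is $E$-invariant.

Let $H$ be the inverse image of $U_0$ in $E^{J_0}$. Then $\Gamma$ acts faithfully on $V=(\mathbb C^p)^J$. With one copy $(x_{ji})_i$ of $x$ for each $j$, put
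$$\widetilde K=\mathbb C(x_{ji})^U,\qquad K=\widetilde K^\pi .$$
We have $\mathbb C(V)^{H^\pi}=\widetilde K(q_j:j\in J)$, and $\pi$ permutes the $q_j$. The No-Name Lemma gives assertion 2.

**Step 3. The valuation.** Embed $U$ in $\mathbb F_p^{J\times\mathbb F_p}$ by the functions $(j,i)\mapsto\beta_j+\alpha_ji$. Let $\mathcal L$ be the lattice of $U$-invariant monomials in independent variables $x_{ji}$, and consider
$$S=\mathcal O[\mathcal L]/(\Delta(x_j)-1:j\in J).$$
Its generic fiber is integral with function field $\widetilde K$.

Put $y_{ji}=x_{ji}^p$. The equations reduce to $\sum_iy_{ji}=1$. The special fiber is finite and flat over the rational variety with these equations in the nonzero coordinates $y_{ji}$. Generically, it is obtained by adjoining $p$-th roots of the monomials $y^m$, where $m$ runs through lifts of a basis of $U^\perp$.

Put $u_j=\sum_i i\,y_{ji}$. These elements are algebraically independent over $\mathbb F$. In $\Omega^1_{\mathbb F(y)}$, the relations among the $d\log y_{ji}$ are generated by $\sum_iy_{ji}\,d\log y_{ji}=0$. Modulo $U^\perp$, these relations become the linear forms
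$$\xi_j=\beta_j+u_j\alpha_j\in U^*\otimes\mathbb F(y).$$
By (b) and specialization to $u=0$, the $\xi_j$ together with $(\alpha_j)_{j\in J'}$ are independent.

It follows that the forms $d\log y^m$ above are independent. Hence the special fiber is integral. Let $\widetilde k$ be its function field. The span of the $d\log y_{ji}$ in $\Omega^1_{\widetilde k}$ is $(U^*\otimes\widetilde k)/\langle\xi_j\rangle$. Therefore the forms $\omega_j=d\log(y_{j1}/y_{j0})$ satisfy
$$d\log y_{ji}=(i-u_j)\omega_j,\qquad \bigwedge_{j\in J'}\omega_j\ne0,\qquad\bigwedge_{j\in J''}\omega_j\ne0.\tag{3.1}$$

By the Jacobian criterion, $S$ is smooth over $\mathcal O$ at the generic point of its special fiber. The local ring there is a $\pi$-invariant valuation ring of $\widetilde K$ with residue field $\widetilde k$. Since $\pi$ permutes the $u_j$ freely, it acts faithfully on $\widetilde k$. Thus $K$ has residue field $k=\widetilde k^\pi$, which proves assertion 1.

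**Step 4. A degree count.** Let $k\to\kappa[z]_{(z)}$ be as in Definition 3.1. We may assume that $\kappa$ is finitely generated. After a finite separable extension, we may also assume that $k\to\kappa$ extends to $\widetilde k$.

The corresponding component of $\widetilde k\otimes_k\kappa[z]_{(z)}$ defines a Galois cover $f:C\to\mathbb P^1_\kappa$ of regular projective curves, with group contained in $\pi$. There is a rational point over $0$ whose local ring contains $\widetilde k$ and whose residue field is separable over $\widetilde k$. Specializing at this point shows that (3.1) remains valid in $\kappa(C)$.

All differentials below are taken over $\mathbb F$, and degrees over $\kappa$. Let $D_j$ be the polar divisor of $u_j$, and put $d_j=\deg D_j$ and $\sigma=\sum_jd_j$. Let $B$ be the reduced divisor of points where some $y_{ji}$ has order prime to $p$. Let $R$ be the different of $f$, which is the divisor of the determinant of $f^*\Omega^1_{\mathbb P^1_\kappa}\to\Omega^1_C$.

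By (3.1), both $\omega_j$ and $u_j\omega_j$ are sections of $\Omega^1_C(\log B)$. Hence $\omega_j$ is a section of $\Omega^1_C(\log B)(-D_j)$. With $r=|J'|$, the wedge over $J'$ is a nonzero section of
$$\Omega^r_C\Big(B-\sum_{J'}D_j\Big)\subset f^*\Omega^r_{\mathbb P^1_\kappa}\Big(R+B-\sum_{J'}D_j\Big).$$
The bundle $\Omega^r_{\mathbb P^1_\kappa}$ is a sum of line bundles of degrees $0$ and $-2$. So $\sum_{J'}d_j\le\deg B+\deg R$. Adding the inequality for $J''$ gives
$$\sigma\le2\deg B+2\deg R.\tag{3.2}$$

At $P\in B$, the vector $(\operatorname{ord}_Py_{ji})$ modulo $p$ is a nonzero element of $U$. In its coordinates, $\omega_j$ and $u_j\omega_j$ have residues $\alpha_j$ and $-\beta_j$. If this pair is nonzero, then $u_j(P)\in\mathbb P^1(\mathbb F_p)$. Since $u_j\notin\mathbb F_p$, property (a) yields
$$w\deg B\le(p+1)\sigma.$$

Each $u_j$ has distinct conjugates, so it generates $\kappa(C)$ over $\kappa(z)$. Locally, after a fractional linear change making $u_j$ integral, the different divides $\prod_{g\ne1}(u_j-gu_j)$. The inverse image of the diagonal under $(u_j,gu_j):C\to\mathbb P^1\times\mathbb P^1$ has degree $2d_j$. Thus $\deg R\le2|\pi|d_j$ for every $j$, and averaging gives $\deg R\le\sigma/b$.

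Now (3.2) gives $\sigma\le\sigma/2+2\sigma/b$. Hence $\sigma=0$ and $B=0$.

**Step 5. Constancy.** All $u_j$ lie in $\kappa$, so $C=\mathbb P^1_\kappa$. Since $B=0$, we can write $y_{ji}=y_{ji}(0)h_{ji}^p$ with $h_{ji}\in\kappa(z)$. The relation $\sum_iy_{ji}=1$ gives
$$\sum_iy_{ji}(0)(h_{ji}-1)^p=0.$$
Put $a=y_{j1}(0)/y_{j0}(0)$. By (3.1), $a\notin\kappa^p$ and $y_{ji}(0)\in y_{j0}(0)a^i\kappa^{\times p}$. For fixed $j$, the $y_{ji}(0)$ are therefore independent over $\kappa(z)^p$. So $h_{ji}=1$. As $\widetilde k$ is algebraic over $\mathbb F(y)$, it lies in $\kappa$. ∎

## 4. Some groups of cycles

Fix a rigid field $K$ with residue field $k$. Choose $c_1,\dots,c_d\in K$ lifting a separating transcendence basis of $k/\mathbb F$. Let $K^u$ be the fraction field of a strict henselization of the valuation ring. It carries an action of $\mathfrak g=\operatorname{Gal}(k^{sep}/k)$.

The stability theorem [Ku] says that $\mathbb C(c)$, with its Gauss valuation, is defectless. Its value group is divisible, so every finite extension with separable residue extension is unramified. In particular, the valuation ring of $K^u$ is ind-étale over $\mathcal O[c]$. Also, a finite extension of $K^u$ with separable residue extension is trivial.

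**Definition 4.1.** Let $|p|<\rho\le1$. A valued extension $L/K$ is *$\rho$-good* if
$$\Big|\sum_Ih_I^pc^I\Big|\ge\rho\max_I|h_I|^p\tag{4.1}$$
for all $h_I\in L$, where $I$ runs over $\{0,\dots,p-1\}^d$.

Thus $L$ is $1$-good exactly when its residue field is separable over $k$. We usually fix $\rho<1$ and simply say *good*.

For a projective $K^u$-variety $Z$, let $Z^\rho$ be the set of points $x$ of its analytification over $\widehat{K^u}$ for which $\mathcal H(x)$ is good. A failure of (4.1) can be witnessed by functions regular at $x$, and then persists nearby. So $Z^\rho$ is compact. Let $\mathcal C(Z)$ be the algebra of locally constant functions $Z^\rho\to\mathbb F_p$.

We shall use two simple facts about a complete good field $L$.

First, an extension $L'/L$ of degree prime to $p$ is good. Indeed, normalize a violation of (4.1) so that the $h_I$ are integral and one of them equals $1$. Taking traces gives a violation in $L$, because $\operatorname{Tr}(h^p)\equiv\operatorname{Tr}(h)^p\pmod p$ and $\operatorname{Tr}(1)$ is a unit.

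Second, the closure of the $L$-points of $\mathbb P^{1,an}_L$, or of the closed unit disc, is connected. Since the residue field is infinite and the value group is dense, this closure contains the segment between any two $L$-points.

Suppose also that $L\supset K^u$. For $\phi\in\mathcal C(Z)$ and a zero-cycle on $Z_L$, define
$$\phi\Big(\sum n_xx\Big)=\sum n_x[L(x):L]\,\phi(x)\in\mathbb F_p .$$
Terms where $\phi(x)$ is undefined are omitted. By the first fact, their degrees are divisible by $p$.

**Lemma 4.2.** *The map $\phi$ factors through $CH_0(Z_L)$. If $Z,Z'$ are smooth and projective and $\gamma\in CH_{\dim Z'}(Z\times Z')$, then $z\mapsto\phi(\gamma_z)$ belongs to $\mathcal C(Z')$.*

*Proof.* First consider an integral cycle finite and surjective of degree $m$ over a smooth variety $S$. Its fibers are described by a morphism $S\to\operatorname{Sym}^mZ$. Fix a good point $s\in S^{an}$.

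Choose disjoint open sets $O_a\supset\phi^{-1}(a)$ for $a\in\mathbb F_p$, and one further open set containing the points of the fiber at $s$ that lie outside $Z^\rho$. Extend $\phi$ to their union by $a$ on $O_a$ and by zero on the last set.

The sum of this function over the $m$ coordinates is locally constant near the corresponding fiber of $(Z^m)^{an}\to(\operatorname{Sym}^mZ)^{an}$. Above good points of $S$, it computes $\phi$ of the cycle. Since the quotient map is closed, $\phi$ of the fiber is constant on the good points near $s$.

For $S=\mathbb P^1_L$, the second fact gives invariance under rational equivalence. For a general $\gamma$, Chow's moving lemma gives a representative finite over a neighborhood of any prescribed scheme point of $Z'$. The preceding argument applies there. ∎

The next lemma replaces resolution of singularities. Its proof borrows the generic disc from the theory of $p$-adic differential equations.

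**Lemma 4.3.** *If $\rho<1$ and $Z$ is smooth and projective, the image $\overline{\mathcal C}(Z)$ of $\mathcal C(Z)$ in the functions on $Z(K^u)$ is finite-dimensional.*

*Proof.* **Step 1.** Choose $\tau\in\mathbb C$ with $|\tau|<1$ and $|\tau|^{d(p-1)}\ge\rho$. Let $\mathbf K$ be a completed algebraic closure of $K^u$. By formal étaleness, $c\mapsto c+z$ extends to a Taylor homomorphism on the valuation ring of $K^u$, with integral coefficients. Substituting $z=\tau t$ gives an isometric embedding
$$\theta:\widehat{K^u}\longrightarrow\mathbf K\langle t_1,\dots,t_d\rangle .$$

For any complete algebraically closed $\mathbf K'\supset\mathbf K$, the fraction field of $\mathbf K'\langle t\rangle$ is good via $\theta$. To see this, write
$$\sum_I h_I^p(c+\tau t)^I=\sum_I g_It^I,\qquad\max|h_I|=1.$$
The inverse change of basis has entries of absolute value at most $\rho^{-1}$, so $\max|g_I|\ge\rho$. Each $g_I$ is a $p$-th power modulo $p$. The reductions of the $t_i$ are $p$-independent, so $|\sum g_It^I|=\max|g_I|$, as required.

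**Step 2.** Cover $Z^{an}$ by finitely many affinoids of the form $Z_0=\{P_1=\dots=P_r=0\}$ in a unit polydisc, with $\|P_j\|\le1$ and an invertible $r\times r$ Jacobian minor. For small $\delta>0$, Newton's method gives an analytic retraction
$$\nu:\{|P_1|,\dots,|P_r|\le\delta\}\longrightarrow Z_0.$$
Choose $m$ with $|\tau|^m\le\delta$.

Let $\mathcal W$ be the space over $\mathbf K$ of tuples $s(t)$ of polynomials of degree less than $m$, subject to $\|s\|\le1$ and $\|P_j^\theta(s)\|\le\delta$. The coefficients of $P_j^\theta(s)$ tend to zero uniformly in $s$. Only finitely many inequalities are therefore needed, so $\mathcal W$ is affinoid and has finitely many connected components.

The seminorms $P\mapsto\|P^\theta(s)\|$ depend continuously on $s\in\mathcal W$. By Step 1, composing with $\nu$ gives a continuous map $\mathcal W\to Z^\rho$.

For $z\in Z_0(K^u)$, let $s$ be the truncation of $\theta(z)$ in degrees less than $m$. Then $\|s-\theta(z)\|\le\delta$, so $s\in\mathcal W$. The disc $\theta(z)+\lambda(s-\theta(z))$, $|\lambda|\le1$, lies in the domain of $\nu$ and is defined over a good field. The tuple $\theta(z)$ defines the analytic point $z$, because $\theta$ is isometric.

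By the second fact above, each $\phi\in\mathcal C(Z)$ has the same value at $z$ and at the image of $s$. This value depends only on the component of $\mathcal W$ containing $s$. ∎

**Definition 4.4.** Let $F$ be smooth and projective of pure dimension $e$ over $K^u$. A *weighted $j$-cycle* is an $\mathbb F_p$-linear combination of triples $(D,\phi,\gamma)$, where $D$ is smooth and projective, $\phi\in\mathcal C(D)$ and $\gamma\in CH_j(D\times F)$. Pair weighted cycles of complementary dimensions by
$$\langle(D,\phi,\gamma),(D',\phi',\gamma')\rangle=(\phi\boxtimes\phi')({}^t\gamma'\circ\gamma).$$
Here ${}^t\gamma'\circ\gamma\in CH_0(D\times D')$. Let $N^i(F)$ be the space of weighted $(e-i)$-cycles modulo the kernel of this pairing.

If $F$ is defined over $K$, then $N^i(F)$ denotes the $\mathfrak g$-module $N^i(F_{K^u})$.

**Lemma 4.5.** *Let $F$ be smooth and projective over $K$.*

1. *$N^0(F)$ is a finite-dimensional permutation module.*
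2. *Up to $\sim$, the module $N^1(F)$ is a stable $K$-birational invariant.*
3. *If $F_{K^u}$ is a split toric variety, then $N^1(F)=\operatorname{Pic}(F_{K^u})/p$.*
4. *Let $K'/K$ be finite, and let $F$ be the $l$-th power over $K'$ of a smooth projective retract rational $K'$-variety. Then $N^1(F)\simeq N^{\oplus l}$ for a finite-dimensional module $N$.*

*Proof.* Correspondences act on weighted cycles by composition, and transposition is adjoint for the pairing. Hence the $N^i$ are additive functors on Chow motives. They satisfy $N^i(\mathbb L\otimes\mathfrak m)=N^{i-1}(\mathfrak m)$. Also $N^i(F)=0$ for $i<0$ and for $i>\dim F$, since there are no cycles of negative dimension.

(1) By Lemma 4.2, a weighted cycle of top dimension defines a function in $\mathcal C(F_{K^u})$. Every function arises, by using the diagonal. Pairing with weighted zero-cycles detects exactly its values on $F(K^u)$, since all other closed points have degree divisible by $p$. Thus $N^0(F)=\overline{\mathcal C}(F_{K^u})$. By Lemma 4.3, this algebra has a finite basis of primitive idempotents, which $\mathfrak g$ permutes.

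(2) By the motivic formulas [Ma], blowing up a smooth center $Z$ of codimension at least two adds $N^0(Z)$ to $N^1$. Multiplying by $\mathbb P^1$ adds $N^0(F)$. Apply (1) and weak factorization [AKMW], which connects birational smooth projective varieties in characteristic zero by smooth blow-ups and blow-downs.

(3) The motive of a smooth projective split toric variety is a sum of powers of $\mathbb L$. So the natural map $\operatorname{Pic}/p\to N^1$ is an isomorphism.

(4) By Theorem 2.2, the motive of $F$ over $K'$ is
$$(\mathbf1\oplus\mathbb L\mathfrak m)^{\otimes l}=\mathbf1\oplus\mathbb L\mathfrak m^{\oplus l}\oplus\mathbb L^2\mathfrak m'$$
with $\mathfrak m,\mathfrak m'$ effective. Regard these motives over $K$, and take $N=N^0(\mathfrak m)$. ∎

We can now drop the requirement that birational maps respect $K$.

**Theorem 4.6.** *Let $F$ be a smooth projective $K$-variety with a $K$-point. Let $K'/\mathbb C$ be finitely generated of transcendence degree at most $d$, and let $F'$ be smooth, projective and retract rational over $K'$.*

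*If $K(F)\approx K'(F')$, then there are an embedding $K\to K'$ of finite degree and a number $\rho<1$ such that $N^1(F)\sim N^1(F')$.*

*Proof.* **Step 1. Two maps.** Choose integral generators of $K$ that include the $c_i$ and lifts of generators of $k$. Also include an element that reduces to $1$ at our valuation, and to $0$ at the other extensions to $K$ of the Gauss valuation of $\mathbb C(c)$.

These affine coordinates define a flat projective model $\mathcal Y\subset\mathbb P^m_{\mathcal O}$, with generic fiber $Y$. Our valuation is centered at a generic point $\eta$ of the special fiber, with residue field $k$. It is the only point of $Y^{an}$ centered there.

After multiplying $F,F'$ by projective spaces, we may identify their function fields. Choose a smooth projective complex model $X$ with morphisms $f_1:X\to Y$ and $g:X\to Y'$, where $\mathbb C(Y')=K'$. The map $g$ has a rational section $s$. After blowing up $X$, we may assume that $f_2=f_1sg$ is a morphism.

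By Theorem 2.2, the values of $f_1,f_2$ at the generic point are $R$-equivalent. Since $X$ is smooth, every $x\in X(L)$ is a specialization of the generic point through an iterated Laurent series field over $L$. Lemma 2.3 shows that $f_1(x)$ and $f_2(x)$ are $R$-equivalent.

Suppose $L$ is valued, and one of these points makes $L$ a $1$-good extension of $K$. By Lemma 2.3, their reductions are joined by a chain of rational curves. By rigidity, the curves of this chain are successively constant. Hence
$$f_1(x)\text{ and }f_2(x)\text{ have the same reduction.}\tag{4.2}$$

Such a point $x$ exists, since the generic fiber of $f_1$ has a $K$-point. Therefore $f_2$ is dominant, and $f_1s$ defines a finite extension $K\to K'$.

Let $F_i$ be the generic fiber of $f_i$. These are smooth projective $K$-varieties of the same dimension $e$, birational to $F$ and $F'$ respectively. It suffices to prove $N^1(F_1)\simeq N^1(F_2)$.

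**Step 2. A common good locus.** Let $X_i^\rho\subset X^{an}$ be the set of points for which $f_i$ makes $\mathcal H(x)$ a $\rho$-good extension of $K$. These compact sets decrease to $X_i^1$ as $\rho\to1$.

Consider the continuous function $\operatorname{dist}(f_1(x),f_2(x))$, where
$$\operatorname{dist}(y,y')=\frac{\max|y_iy'_j-y_jy'_i|}{\|y\|\,\|y'\|}.$$
By (4.2), it is less than some $\epsilon<1$ on $X_1^1\cup X_2^1$. By compactness, the same bound holds on $X_1^\rho\cup X_2^\rho$ for some $\rho$ with $\max(\epsilon,|p|)<\rho<1$. Fix this $\rho$.

At a point $x$ of this union, both $f_i(x)$ reduce to $\eta$. They give two isometric embeddings $K\to\mathcal H(x)$ inducing the same map on $k$, and
$$|f_1^*c_j-f_2^*c_j|<\rho.$$
Such a perturbation preserves (4.1), in $\mathcal H(x)$ and in all its valued extensions. In particular $X_1^\rho=X_2^\rho$.

**Step 3. The same weights.** Let $\mathcal D\to X$ be a projective morphism, and let $D_i$ be its fiber over $\operatorname{Spec}K^u$ with respect to $f_i$. We claim there is a homeomorphism
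$$D_1^\rho\simeq D_2^\rho\tag{4.3}$$
that is $\mathfrak g$-equivariant, functorial in $\mathcal D$, and preserves $1$-good points.

Present a finite separable extension of $k$ by a monic polynomial, and lift it to a monic integral polynomial $P$ over $K$. Above the common good locus, $f_1^*P$ and $f_2^*P$ have the same separable reduction. Hensel's lemma matches their roots $T_1,T_2$ by the closed condition
$$|T_1-T_2|\le\|f_1^*P-f_2^*P\|.$$
This defines a compact correspondence projecting bijectively, hence homeomorphically, to the two covers. It identifies their completed residue fields. Passing to the limit and using Step 2 proves (4.3).

**Step 4. The same pairing.** Resolve the components of the cycles in Definition 4.4 and use the projection formula. This shows that $N^{e-j}(F_i)$ is generated by morphisms $D\to(F_i)_{K^u}$, with $D$ smooth projective of dimension $j$, together with a weight $\phi\in\mathcal C(D)$.

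Such a $D$ descends to a finite extension of $K$. It is therefore a component of the base change of a $K$-variety, and we extend $\phi$ by zero on the other components.

Spreading out and resolving, we obtain as generators the pairs $(\mathcal D\to X,\phi)$, where $\mathcal D$ is smooth and projective over $\mathbb C$ of dimension $d+j$, and $\phi$ is locally constant on $D_i^\rho$. By (4.3), these generators are the same for $i=1,2$.

Let $(\mathcal D',\phi')$ have dimension $d+e-j$. Represent the refined intersection product in $CH_d(\mathcal D\times_X\mathcal D')$ by $\sum n_V[V]$. Refined intersection commutes with restriction to a generic fiber [Fu, Chapters 6 and 8]. So the pairing on $F_i$ equals
$$\sum_Vn_V\sum_{x\in V_i(K^u)}\phi(x)\phi'(x).$$
Here $V_i$ is finite or empty. By the stability theorem, its $K^u$-points are exactly its $1$-good points. By (4.3), the sum is independent of $i$.

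Thus $N^1(F_1)\simeq N^1(F_2)$ as $\mathfrak g$-modules. Lemma 4.5(2) completes the proof. ∎

## 5. The main results

**Proof of Theorem 1.3.** Take $H$ and $\widetilde K/K$ from Theorem 3.2. Then $\widetilde K\subset K^u$, and $\mathfrak g\to\pi$ is surjective. Assertion 1 is the case $l=0$ of assertion 2.

Let $F$ and $F_0$ be smooth projective toric compactifications of the $K$-tori with character lattices $M$ and $M'$. By Theorem 2.1, $F_0$ is retract rational. The hypothesis says that $K(F)\approx K(F_0^l)$.

Apply Theorem 4.6, taking for $K'$ a second copy of $K$. Lemma 4.5(3) and (4) give
$$\Lambda/p\Lambda\oplus Q_1\simeq N^{\oplus l}\oplus Q_2,$$
where $Q_1,Q_2$ are finite permutation $\mathbb F_p\mathfrak g$-modules. Take invariants under the kernel of $\mathfrak g\to\pi$. Permutation modules remain permutation modules, with bases of orbit sums. ∎

**Remark.** Take $F=\operatorname{Spec}K$ in Theorem 4.6. It shows that $\mathbb C(\Gamma)$ is not retract rational. It also shows that the least transcendence degree of a field stably isomorphic to $\mathbb C(\Gamma)$ is exactly $2b(p-1)|\pi|$.

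**Proof of Theorem 1.4.** **Step 1.** The surjection $(\mathbb Z\pi)^a\to\widehat A$ defines a representation of $A\rtimes\pi$ in which $A$ acts diagonally and $\pi$ permutes the coordinates. Its field of $A$-invariants is $\mathbb C(M)$. The No-Name Lemma gives
$$\mathbb C(A^l\rtimes\Gamma)\approx\mathbb C(\Gamma,M^{\oplus l}).\tag{5.1}$$
The class $[M]^{fl}$ is invertible by Theorem 2.1(3). Also, (5.1) and Theorem 2.1(2) give $(3)\Rightarrow(1)$.

**Step 2.** We count characters in Tate cohomology, as in [GLX, Proposition 2.2]. Let $\chi,\chi':C_n\to\mathbb F_p^\times$ have the same order. For an $\mathbb F_p\pi$-module $N$, let $s(N)$ be the multiplicity of $\chi$ minus that of $\chi'$ in $\widehat H^0(C_p,N)$. This is additive. It vanishes on permutation modules, since $\widehat H^0(C_p,\mathbb F_p[S])=\mathbb F_p[S^{C_p}]$.

A flabby resolution $0\to M\to Q\to\Lambda\to0$ gives an exact sequence
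$$0\to\widehat H^{-1}(C_p,\widehat A)\to\widehat H^0(C_p,Q)\to\widehat H^0(C_p,\Lambda)\to\widehat H^0(C_p,\widehat A)\to0.$$
Since $H^1(C_p,\Lambda)=0$, we have $\widehat H^0(C_p,\Lambda)=\widehat H^0(C_p,\Lambda/p\Lambda)$. Hence $s(\Lambda/p\Lambda)$ is the corresponding difference of multiplicities in the virtual module of (2).

Theorem 1.3 now yields
$$\mathbb C(A^m\rtimes\Gamma)\approx\mathbb C(A^l\rtimes\Gamma)\quad\Longrightarrow\quad m\,s(\Lambda/p\Lambda)\in l\mathbb Z.\tag{5.2}$$
Under (1), the left side holds for some $m\ge1$ and infinitely many $l$. So $s(\Lambda/p\Lambda)=0$, which proves $(1)\Rightarrow(2)$.

**Step 3.** Assume (2). By Conlon's theorem [Be, §5.5], a summand of a permutation $\mathbb Z_q\pi$-lattice is determined by the Brauer characters of its Brauer quotients. These are evaluated at pairs $(P,g)$, where $P$ is a $q$-subgroup and $g$ is a $q'$-element normalizing it.

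If $\langle P,g\rangle$ is cyclic, the value for $\Lambda$ is its ordinary character at a generator. The only other case is $q=p$ and $P=C_p$. There the Brauer quotient is $\widehat H^0(C_p,\Lambda)$, whose Brauer character is rational by (2).

Thus all these values, for all $q$, come from one integer-valued function on conjugacy classes of subgroups. A positive multiple of this function is the fixed-point function of a virtual $\pi$-set. Hence $\Lambda^{\oplus m}\oplus Q_1$ and $Q_2$ are isomorphic over every $\mathbb Z_q$, for some $m\ge1$ and permutation lattices $Q_1,Q_2$. Lattices in the same genus have isomorphic direct powers [Ja]. This proves (3). ∎

**Proof of Theorem 1.5.** The norm element of $C_p$ annihilates the affine functions. Their invariants are the constants. On their coinvariants, $C_n$ acts by a character $\chi$ of order $n$.

Take $\chi'=\chi^{-1}$, which differs from $\chi$ because $n\ge3$. Then $s(\Lambda/p\Lambda)=-1$. If $\mathbb C(G_m)\approx\mathbb C(G_l)$, then (5.2), used in both directions, gives $m\in l\mathbb Z$ and $l\in m\mathbb Z$. Hence $m=l$.

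For the second assertion, let $T$ be the $K$-torus with character lattice $M^{\oplus l}$. Its flabby class is invertible, so there is a torus $T'$ with $T\times T'$ rational over $K$. Bracket the infinite product
$$T\times T'\times T\times T'\times\cdots$$
in the two possible ways. Its function field is both $K(z_1,z_2,\dots)$ and $K(T)(z_1,z_2,\dots)$. By (5.1) and Theorem 3.2,
$$\mathbb C(G_l)(z_1,z_2,\dots)\simeq K(z_1,z_2,\dots)$$
for every $l$. ∎
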